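\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\whPhi}{\widehat{\Phi}}
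\newcommand{\wt}{\widetilde}

\begin{document}

\title[Fourier-Mukai transforms on elliptic fibrations]{Fourier-Mukai transforms and stable sheaves on Weierstrass elliptic fibrations of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a Weierstra{\ss} elliptic $n$-fold, we move the polarisation $\omega$ towards an ample class $H$ of the base with $\omega^2H^{n-2}$ fixed, so that the fibers shrink. We show that $-\int e^{-i\omega}\ch$ is eventually the central charge of a geometric Bridgeland stability condition, and that these stability conditions converge to a polynomial stability $Z^l$. The relative Fourier-Mukai transform takes slope stable Cohen-Macaulay sheaves of every dimension to $Z^l$-stable objects, and a sheaf with $Z^l$-semistable transform is slope semistable. This extends a theorem of Liu, Lo and Martinez from surfaces to all dimensions. Every positive value of $\omega^2H^{n-2}$ is allowed when the fundamental line bundle is nef; otherwise we need an explicit lower bound, and some lower bound is unavoidable.
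\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Relative Fourier-Mukai transforms are a basic tool for studying sheaves on elliptic fibrations \cite{Br98,BBH}, and one would like to know in what sense the transform of a stable sheaf is stable. On a Weierstra{\ss} surface, Liu, Lo and Martinez \cite[Theorem 1.1]{LLM} gave an answer that is independent of the Chern character. They let the polarisation approach the fiber class along a curve of constant volume, called a volume section, and obtained a polynomial stability $Z^l$ as a limit of Bridgeland stability conditions. They then proved $Z^l$-(semi)stability for the transforms of three kinds of sheaves: slope stable vector bundles, slope stable torsion-free sheaves of positive twisted degree, and certain semistable 1-dimensional sheaves.

The surface case has since been sharpened. Lo \cite{Lo20} identified $Z^l$-stability with the transform of Bayer's large volume limit \cite{Ba09}. The action of the transform on Bridgeland stability conditions is described in \cite{Lo20,LM}, and Yoshioka \cite{Y22,Y26} studied more general elliptic surfaces. On some elliptic threefolds, Lo \cite{Lo14,Lo15} compared slope stability with a limit of tilt stability, which is a weak stability condition; \cite{Lo15} also treats transforms of 1-dimensional sheaves. Bridgeland stability conditions are now known to exist on all projective varieties, by the work of Li \cite{Li} (see also \cite{LLL}). That construction works at large volume, whereas the volume of a fiber tends to zero along a volume section.

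In this article we extend the whole of \cite[Theorem 1.1]{LLM} to every dimension, together with the Bridgeland stability conditions on which it rests.

Let $p\colon X\to S$ be a Weierstra{\ss} elliptic $n$-fold, $n\geq 2$, with section $\Theta$ and relative Fourier-Mukai transform $\Phi$. Let $\ell$ be the first Chern class of the fundamental line bundle, and put $A=\Theta+\ell$ and $W=\Theta+\ell/2$. Fix an ample divisor $H$ on $S$, a real number $K>0$ and an angle $\theta\in(0,\pi)$, and put $\psi=1-\theta/\pi$. For $t>0$ set
\begin{equation}\label{eq:section}
 z=te^{i\theta},\qquad B_t+i\omega_t=zH-\frac Kz\,W,\qquad Z_t(F)=-\int_Xe^{-B_t-i\omega_t}\ch(F).
\end{equation}
The number $\omega_t^2H^{n-2}=2K\sin^2\theta\int_SH^{n-1}$ does not depend on $t$, so we still call \eqref{eq:section} a volume section. The main case is $\theta=\pi/2$, where $B_t=0$ and $\omega_t=tH+(K/t)W$. Our only hypothesis is that
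\begin{equation}\label{eq:hyp}
 (K\sin^2\theta)H+(n-1)\ell\quad\text{is ample on $S$.}
\end{equation}
It holds for all $K>0$ if $\ell$ is nef, in particular if $X$ is a surface.

Put $D_0=1$ and $D_k=(KH+kA)H^{k-1}/(k!\,K)$ for $1\le k\le n$. The slope of a sheaf $E$ of dimension $k\geq1$ is
\begin{equation}\label{eq:mu}
 \mu(E)=\frac{D_{k-1}\cdot\big(\ch_{n-k+1}(E)-\tfrac{\ell}{2}\ch_{n-k}(E)\big)}{D_k\cdot\ch_{n-k}(E)},
\end{equation}
and we set $\mu(E)=0$ if $k=0$. For torsion-free sheaves, $\mu$-stability is Mumford stability for the curve class $\overline\omega H^{n-2}$, where $\overline\omega=(n-1)A+KH$ is ample. We call a sheaf $E$ of dimension $k$ \emph{deep} if $\depth E_x>\psi(k-\dim x)$ at every scheme point $x\in\supp E$ with $\dim x<k$. Pure Cohen-Macaulay sheaves are deep. When $\theta=\pi/2$, so are reflexive sheaves on threefolds.

\begin{thm}[Theorems \ref{thm:slope}, \ref{thm:HN}, \ref{thm:exist}, \ref{thm:limit}, \ref{thm:onedim}, Corollary \ref{cor:geom} and Proposition \ref{prop:line}]\label{thm:main}
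Assume \eqref{eq:hyp}, and let $E$ be a coherent sheaf on $X$ of dimension $k\geq1$.
\begin{enumerate}
\item For $t\gg0$, $Z_t$ is the central charge of a Bridgeland stability condition $\sigma_t$ on $D^b(X)$. It has the support property on $K_{\mathrm{num}}(X)$, and all skyscraper sheaves are $\sigma_t$-stable of phase $1$.
\item $Z_t$ defines a polynomial stability condition $Z^l$ with parameter $t$. The extreme Harder-Narasimhan phases of any object have the same limits for $\sigma_t$ as for $Z^l$. An object that is $\sigma_t$-(semi)stable for all $t\gg0$ is $Z^l$-(semi)stable.
\item If $E$ is $\mu$-stable and deep, then $\Phi E$ is $Z^l$-stable. Conversely, if $\Phi E$ is $Z^l$-semistable, then $E$ is $\mu$-semistable and $\depth E_x\geq\psi(k-\dim x)$ for all $x\in\supp E$.
\item Let $\theta=\pi/2$. Suppose $E$ is $\mu$-stable and is the kernel of a surjection $E^+\to T$ of deep sheaves with $\dim T=k-2$. If $\mu(T')<\mu(E)$ for all nonzero $T'\subseteq T$, then $\Phi E$ is $Z^l$-stable.
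\item If $k=1$, then $E$ is $\mu$-(semi)stable if and only if $\Phi E$ is $Z^l$-(semi)stable, if and only if $\Phi E$ is $\sigma_t$-(semi)stable for $t\gg0$. If $E$ is a line bundle, then $\Phi E$ is $\sigma_t$-stable for $t\gg0$.
\item If $\psi<1/(2n)$, the $Z^l$-(semi)stable objects are, up to shift, exactly the transforms of the sheaves that are Gieseker (semi)stable for the twisted Hilbert function \eqref{eq:PE}.
\end{enumerate}
\end{thm}

To recover \cite[Theorem 1.1]{LLM}, take $n=2$, $\theta=\pi/2$, $H=f$ and $K=\alpha+m-e$ in the notation used there. Its parts (1), (2), (3), (4) follow from our parts (2), (4), (3), (5); see Remark \ref{rem:surface}. The new content of Theorem \ref{thm:main} is the case $n\geq3$. As in \cite{LLM}, the limit phases of an object can be read off from slopes on the fibers, with no reference to $\Phi$ (Proposition \ref{prop:fiberwise}).

Some questions remain open. We do not prove that every $Z^l$-stable object is $\sigma_t$-stable for $t\gg0$; part (5) gives the cases we can treat. For $n\geq3$ we do not know whether part (1) characterises $\sigma_t$. When $\ell$ is not nef, a lower bound on $K$ is necessary (Remark \ref{rem:sharp}), but \eqref{eq:hyp} may not be the best one.

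The article is organised as follows. Section \ref{sec:prelim} computes $Z_t\circ\Phi$. Sections \ref{sec:limit}--\ref{sec:HN} define $Z^l$-stability, compare it with slope stability, and prove the Harder-Narasimhan (HN) property. They follow Bayer's use of perverse coherent sheaves \cite{Ba09}; we give proofs because the classes $D_k$ need not be proportional to the powers of one divisor. Section \ref{sec:Bri} constructs $\sigma_t$ by Li's method of descent from a power of an elliptic curve \cite{Li,GRRZ}. The leading part of $Z_t\circ\Phi$ is $e^{-zH}(1-zA/K)$, which is not the exponential of an ample class, and the main step is to reach it by a deformation with uniform estimates (Proposition \ref{prop:key}). Section \ref{sec:asymp} proves that $\sigma_t$ converges to $Z^l$, and Section \ref{sec:onedim} treats 1-dimensional sheaves, points and line bundles.

Several steps have precedents at large volume. The full support property of Li's stability conditions is due to Cheng \cite{Ch}, and exact central charges on $K$-trivial threefolds are obtained in \cite{OAI}. Xu \cite{Xu} compares Li's stability conditions with Gieseker stability for $\theta$ near $\pi$. That paper also uses flat degenerations to bound phases, and deformations of the central charge to control destabilising classes.

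\section{Preliminaries}\label{sec:prelim}

\subsection{The elliptic fibration}\label{ss:fib}
We work over $\CC$. The varieties $X$ and $S$ are smooth and projective, $p$ is flat with integral Gorenstein fibers of arithmetic genus one, and $\Theta$ avoids the singular points of the fibers. We write $\omega_{X/S}=p^*\LL$ and $\ell=c_1(\LL)$, and usually omit $p^*$. We refer to \cite[Section 6.2]{BBH} for the following facts. We have $\Theta^2=-\Theta\ell$, so
\[
 A^2=\ell A,\qquad W^2=\ell^2/4,\qquad p_*\Theta^j=(-\ell)^{j-1}\quad(j\geq1).
\]
The variety $X$ is a Weierstra{\ss} cubic in a $\PP^2$-bundle over $S$, with coefficients $g_2\in H^0(\LL^4)$ and $g_3\in H^0(\LL^6)$. The virtual tangent bundle of $p$ is $\OO(3\Theta)\otimes(\OO+\LL^2+\LL^3)-\OO-\OO(9\Theta)\otimes\LL^6$, and
\[
 \td_p=1-\tfrac12\ell+\big(\tfrac{13}{12}\ell^2+\Theta\ell\big)+\cdots\in\mathbb{Q}[\Theta,\ell].
\]
The functor $\Phi$ has kernel $\mathcal I_\Delta\otimes(\OO(\Theta)\boxtimes\OO(\Theta))\otimes\LL$ on $X\times_SX$. It is an autoequivalence of $D^b(X)$ with inverse $\whPhi[1]$. The kernels of $\Phi$ and $\whPhi$ are flat families of the rank one torsion-free sheaves of degree zero on the fibers, and both functors commute with base change.

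If $D$ and $D-\ell$ are nef on $S$, then $\Theta+D$ is nef, as one sees by treating curves inside and outside $\Theta$ separately. Since $\Theta+mH$ is ample for $m\gg0$, it follows that $\Theta+D$ is ample whenever $D$ and $D-\ell$ are. By \eqref{eq:hyp}, $KH+kA$ is therefore ample for $1\leq k\leq n-1$. A subvariety $V\subseteq X$ of dimension $k$ has $\dim p(V)\geq k-1$, so
\begin{equation}\label{eq:pos}
 D_k\cdot V>0.
\end{equation}
For $k=n$ this holds because $H^n=0$.

\subsection{Bridgeland stability conditions}\label{ss:Bri}
All our Bridgeland stability conditions $\sigma=(Z,\Pc)$ have the support property on some quotient of the numerical Grothendieck group. We write $\phi^\pm$ for the extreme HN phases. The distance between two stability conditions means the distance between their slicings. For an additive function $U$, put
\[
 \|U\|_\sigma=\sup\{|U(G)|/|Z(G)|: G\text{ is $\sigma$-semistable}\}.
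\]
We use three standard results.
\begin{itemize}
\item[(B1)] If $\|Z'-Z\|_\sigma\leq\epsilon\leq1/5$, there is a stability condition $\sigma'$ with central charge $Z'$ at distance at most $\epsilon/2$ from $\sigma$. The norms $\|\cdot\|_\sigma$ and $\|\cdot\|_{\sigma'}$ differ by a factor of at most $2$. See \cite[Theorem 7.1 and the proof of Lemma 6.2]{Br07}.
\item[(B2)] The identity component $\mathrm{Aut}^0$ of the automorphism group of the variety fixes $\sigma$ \cite[Theorem 3.5.1]{Pol}.
\item[(B3)] Let $\iota$ be a closed embedding of smooth projective varieties, with $\sigma$ on the target. If $\iota_*\OO\otimes\Pc(\phi)\subset\Pc([\phi,\infty))$ for all $\phi$, then $Z\circ\iota_*$ and the categories $\{E:\iota_*E\in\Pc(\phi)\}$ form a stability condition \cite[Corollary 2.2.2]{Pol}.
\end{itemize}

\subsection{The central charge of a transform}
The degree of a cohomology class means its complex codimension.

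\begin{lem}\label{lem:charge}
We have $Z_t(\Phi E)=(K/z)\overline Z_t(E)$, where $\overline Z_t(E)=-\int_XT_z\,\ch(E)$ and
\[
 T_z=e^{-zH}\Big(1-\frac{zA}{K}\Big)\Big(1-\frac\ell2\Big)+R_z .
\]
Here $R_z$ is a finite sum of terms $z^jb$, with $1-n\leq j\leq n$ and $b\in\RR[H,\ell,\Theta]$ homogeneous of degree at least $\max(2,j+2)$.
\end{lem}

\begin{proof}
The ideal sequence of the diagonal and Grothendieck-Riemann-Roch give
\[
 \ch(\Phi E)=e^A\big(p^*p_*(\ch(E)e^\Theta\td_p)-e^\Theta\ch(E)\big).
\]
Hence $\int g\,\ch(\Phi E)=\int\Psi(g)\ch(E)$, where $\Psi(g)=e^A\big(\td_p\cdot p^*p_*(ge^\Theta)-ge^\Theta\big)$. The operator $\Psi$ is linear over $H^*(S)$ and preserves $\mathbb{Q}[\Theta,\ell]$. From $p_*e^\Theta=(1-e^{-\ell})/\ell$ and $p_*(We^\Theta)=(1+e^{-\ell})/2$ we get
\[
 \Psi(1)=-A(1-\tfrac\ell2)+(\text{degree}\geq3),\qquad \Psi(W)=1-\tfrac\ell2+(\text{degree}\geq2).
\]
Put $u=K/z$. Since $W^2=\ell^2/4$,
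\[
 T_z=u^{-1}e^{-zH}\Psi(e^{uW})=e^{-zH}\Big(u^{-1}\cosh(u\ell/2)\,\Psi(1)+\frac{\sinh(u\ell/2)}{u\ell/2}\,\Psi(W)\Big),
\]
which has the stated form.
\end{proof}

We define the twisted Hilbert function of $E\in D^b(X)$ to be the real Laurent polynomial
\begin{equation}\label{eq:PE}
 P_E(y)=\int_XT_{-y}\,\ch(E),\qquad\text{so that}\quad\overline Z_t(E)=-P_E(te^{-i\pi\psi}).
\end{equation}
Note that $e^{yH}(1+yA/K)=\sum_ky^kD_k$. Suppose the support of $E$ has dimension $k$ and $D_k\ch_{n-k}(E)\neq0$. With $\mu(E)$ defined by \eqref{eq:mu} also for complexes, we get
\begin{equation}\label{eq:expand}
 P_E(y)=D_k\ch_{n-k}(E)\cdot\big(y^k+\mu(E)y^{k-1}+O(y^{k-2})\big).
\end{equation}
The error term vanishes for $k\leq1$.

A sheaf $E$ of dimension $k$ is \emph{$\mu$-(semi)stable} if it is pure and $\mu(E_1)<(\leq)\,\mu(E)$ for all saturated subsheaves $0\neq E_1\subsetneq E$. \emph{Gieseker (semi)stability} is defined in the same way, by comparing the monic multiples of $P_{E_1}$ and $P_E$ at real $y\gg0$.

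\section{Constructing the limit stability}\label{sec:limit}

\subsection{A perverse slicing}
For a scheme point $x\in X$, let $\dim x$ be the dimension of its closure, and let $H^j_x(E)$ be the local cohomology of $E_x$ at the maximal ideal. For $0\neq E\in D^b(X)$ put
\begin{align*}
 c^-(E)&=\min\{1-j-\psi\dim x: H^j(E)_x\neq0\},\\
 c^+(E)&=\max\{1-j-\psi\dim x: H^j_x(E)\neq0\}.
\end{align*}
Let $\DD=R\mathcal{H}om(-,\omega_X[n])$. By local duality,
\begin{equation}\label{eq:dual}
 c^+(E)=\max\{1+j+(1-\psi)\dim H^j(\DD E): H^j(\DD E)\neq0\}.
\end{equation}
Since $0<\psi<1$, the perversity $x\mapsto\lceil-c-\psi\dim x\rceil$ is monotone and comonotone for every $c\in\RR$. By \cite[Theorem 3.10]{AB}, the objects with $c^->c$ form the aisle of a t-structure, whose right orthogonal consists of the objects with $c^+\leq c$. These t-structures are compatible with restriction to open sets. As $c^\pm$ take values in a discrete set, the categories
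\[
 \Qc(c)=\Qc_\psi(c)=\{E: c^-(E)\geq c\geq c^+(E)\}\cup\{0\}
\]
form a slicing of $D^b(X)$ with extreme phases $c^\pm$. We write $c_k=1-\psi k$.

Let $E\in\Qc(c)$ have dimension $k$. At a point $x\in\supp E$ of dimension $k$ we have $H^j_x(E)=H^j(E)_x$. Hence
\begin{equation}\label{eq:generic}
 E_x\text{ is concentrated in the single degree }j=c_k-c.
\end{equation}
Thus $(-1)^j\ch_{n-k}(E)$ is the class of a nonzero effective cycle. By \eqref{eq:pos} and \eqref{eq:expand}, $|\overline Z_t(E)|$ has order exactly $t^k$, and $\overline Z_t(E)\in\RR_{>0}\,e^{i\pi\phi(E)(t)}$ for a function germ
\begin{equation}\label{eq:phase}
 \phi(E)(t)=c+\frac{\sin\pi\psi}{\pi t}\,\mu(E)+O(t^{-2}).
\end{equation}
We write $\prec$ and $\preceq$ for inequalities that hold for $t\gg0$.

\subsection{$Z^l$-stability}\label{ss:Zl}
Given an exact triangle $M\to E\to N$ with all terms in $\Qc(c)$, we call $M$ a \emph{strict subobject} and $N=E/M$ a \emph{strict quotient} of $E$. By \eqref{eq:generic}, $M$ and $N$ have dimension at most $k=\dim E$, and the sum of the lengths at points of dimension $k$ is additive in such triangles. If $M\to E$ factors through another strict subobject $E'$, then $M$ is a strict subobject of $E'$. Indeed, the cone of $M\to E'$ has phases $\geq c$, and it has phases $\leq c$ because it is the fiber of $E/M\to E/E'$. The dual statement holds for quotients.

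We say $\Phi E$ is \emph{$Z^l$-(semi)stable} if $0\neq E\in\Qc(c)$ for some $c$, and $\phi(M)\prec(\preceq)\,\phi(E)$ for all nonzero proper strict subobjects $M$. Its phase is the germ $\phi(E)-(1-\psi)$. By Lemma \ref{lem:charge}, this is a branch of $\frac1\pi\arg Z_t(\Phi E)$. The slicing by limit phases is therefore $c\mapsto\Phi\Qc(c+1-\psi)$. A slicing is determined by its lowest phase function, and the next proposition describes that function without using $\Phi$.

For $F\in D^b(X)$ and a scheme point $s\in S$, let $F_s$ be the derived restriction of $F$ to the geometric fiber over $s$. If $F_s\neq0$, let $j_s$ be its top degree. Put $\epsilon_s=1$, $\psi$ or $0$ according as the minimal HN slope $\chi/\rk$ of the sheaf $H^{j_s}(F_s)$ is positive (possibly $+\infty$), zero or negative.

\begin{prop}\label{prop:fiberwise}
The lowest limit phase of $F\neq0$ is $\min\{\epsilon_s-j_s-\psi\dim s:F_s\neq0\}$.
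\end{prop}

\begin{proof}
Put $E=\whPhi F[1]$. By Nakayama's lemma, $E$ and $E_s$ have the same top degree at every point over $s$. Let $J$ be the top degree of $E_s$. The points over $s$ contribute $-J-\psi\dim s$ to the minimum $c^-(E)-(1-\psi)$ if $H^J(E_s)$ has positive rank, and $\psi-J-\psi\dim s$ otherwise.

Let $G=H^{j_s}(F_s)$. Then $J\leq j_s$ and $H^{j_s}(E_s)=H^1(\whPhi_sG)$. By Serre duality, the fibers of this sheaf are dual to the spaces $\mathrm{Hom}(G,L)$, where $L$ runs over the rank one torsion-free sheaves of degree zero. These $L$ are all the stable sheaves of degree zero \cite[Chapter 6]{BBH}. So $H^1(\whPhi_sG)$ has positive rank if $\epsilon_s=0$, and is a nonzero torsion sheaf if $\epsilon_s=\psi$. If $\epsilon_s=1$ it vanishes, and $H^{j_s-1}(E_s)$ surjects onto $H^0(\whPhi_sG)$, which has rank $\chi(G)>0$. In each case the contribution of $s$ is $\epsilon_s-j_s-\psi\dim s$.
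\end{proof}

\section{Slope stability vs limit stability}\label{sec:slope}

\begin{lem}\label{lem:sheaves}
Let $M\in\Qc(c_k)$ have dimension at most $k$, and let $E$ be a sheaf of dimension $k$.
\begin{itemize}
\item[(a)] $H^j(M)=0$ for $j<0$, and $H^0(M)$ is zero or pure of dimension $k$. For $j>0$ we have $\dim H^j(M)\leq k-j/\psi<k-1$. In particular $\mu(M)=\mu(H^0(M))$ if $\dim M=k$.
\item[(b)] $c^-(E)=c_k$. Moreover $E\in\Qc(c_k)$ if and only if $\depth E_x\geq\psi(k-\dim x)$ for all $x\in\supp E$.
\item[(c)] Suppose $\dim M<k$. Then $\mathrm{Hom}(E,M)=0$. If $E$ is deep, then also $\mathrm{Hom}(M,E)=0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $H^j(M)$ be the lowest nonzero cohomology sheaf, and let $x$ be one of its associated points. Then $H^j_x(M)\neq0$, so $c^+(M)\leq c_k$ gives $j\geq\psi(k-\dim x)\geq0$. This proves the first sentence of (a), and the second restates $c^-(M)\geq c_k$. Part (b) is the description of depth by local cohomology.

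If $\dim M<k$, then $M$ lies in positive degrees by (a), so $\mathrm{Hom}(E,M)=0$. If $E$ is deep, replace $\psi$ by $\psi+\epsilon$ with $\epsilon>0$ small. Then $E\in\Qc_{\psi+\epsilon}(c_k-\epsilon k)$, while all phases of $M$ in $\Qc_{\psi+\epsilon}$ are at least $c_k-\epsilon(k-1)$. Hence $\mathrm{Hom}(M,E)=0$.
\end{proof}

\begin{thm}\label{thm:slope}
Parts (3), (4) and (6) of Theorem \ref{thm:main} hold. A 1-dimensional sheaf $E$ is $\mu$-(semi)stable if and only if $\Phi E$ is $Z^l$-(semi)stable.
\end{thm}

\begin{proof}
\emph{Sufficiency in (3) and (4).} In both cases $E\in\Qc(c_k)$. In (4) this follows from the triangle $T[-1]\to E\to E^+$, since $c_{k-2}=c_k+1$. Let $M$ be a nonzero strict subobject with nonzero quotient $N$. By Lemma \ref{lem:sheaves}(c), $\dim N=k$.

If $\dim M=k$, the exact sequence $0\to H^0(M)\to E\to H^0(N)$ shows that $H^0(M)$ is a proper saturated subsheaf of $E$. So $\mu(M)<\mu(E)$, and $\phi(M)\prec\phi(E)$ by \eqref{eq:phase}.

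The case $\dim M<k$ cannot occur when $E$ is deep. In the situation of (4) it gives $\mathrm{Hom}(M,E^+)=0$, so $M[1]$ is a strict subobject of $T$ in $\Qc(c_{k-2})$. As $T$ is deep, $\dim M=k-2$, and $\mu(M)$ is the slope of the subsheaf $H^1(M)\subseteq T$. Again $\mu(M)<\mu(E)$.

\emph{Necessity in (3).} If $\Phi E$ is $Z^l$-semistable, then $E\in\Qc(c_k)$. Lemma \ref{lem:sheaves} gives purity and the depth inequalities. Let $0\neq E_1\subsetneq E$ be saturated, and put $E_2=E/E_1$. Since $c^-(E_2)=c_k$, there is a triangle $G\to E_2\to N$ with $N\in\Qc(c_k)$ and all phases of $G$ greater than $c_k$. The pure sheaf $E_2$ is Cohen-Macaulay outside a closed set of dimension at most $k-2$, so $G$ vanishes outside this set. The fiber $M$ of $E\to N$ has phases $\leq c_k$. It is an extension of $G$ by $E_1$, so it also has phases $\geq c_k$. Thus $M$ is a strict subobject of $E$, and $\mu(E_1)=\mu(M)\leq\mu(E)$.

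\emph{The remaining statements.} Suppose $k=1$ or $\psi<1/(2n)$. By Lemma \ref{lem:sheaves}, the nonzero objects of $\Qc(c_k)$ of dimension at most $k$ are exactly the pure sheaves of dimension $k$. Strict subobjects are then saturated subsheaves. For $k=1$, the phase $\phi(E)(t)$ is a strictly increasing function of $\mu(E)$ by \eqref{eq:expand}, and the claim follows.

Now let $\psi<1/(2n)$. By \eqref{eq:generic}, every nonzero object of any $\Qc(c)$ has a shift lying in $\Qc(c_k)$, where $k$ is its dimension. Let $M\subset E$ be saturated. If $P_M$ and $P_E$ are proportional, then $\phi(M)=\phi(E)$. Otherwise their monic multiples differ by $ay^{k-j}$ plus lower terms, with $a\neq0$ and $1\leq j<2n$. By \eqref{eq:PE}, $\phi(M)-\phi(E)\sim a\sin(j\pi\psi)/(\pi t^j)$, which has the sign of $a$. This proves (6).
\end{proof}

\section{The Harder-Narasimhan property}\label{sec:HN}

\begin{lem}\label{lem:chain}
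The strict subobjects of any $E\in\Qc(c)$ satisfy the ascending and descending chain conditions.
\end{lem}

\begin{proof}
We use induction on $k=\dim E$. Filter $E$ by the slicing $\Qc_{\psi+\epsilon}$, with $\epsilon>0$ small. Changing $\psi$ by $\epsilon$ changes $c^\pm$ by at most $n\epsilon$, and the values of $c^\pm$ are discrete. So each factor $G$ lies in $\Qc(c)$, and by \eqref{eq:generic} its new phase is $c-\epsilon\dim G$. We obtain a strict subobject $E'$ of dimension $<k$ with $E/E'\in\Qc_{\psi+\epsilon}(c-\epsilon k)$. Every map to $E$ from an object of $\Qc(c)$ of dimension $<k$ factors uniquely through $E'$.

In an ascending chain of strict subobjects, the total length at points of dimension $k$ stabilises. After dividing by one term, we may assume that all terms have dimension $<k$. They then form a chain of strict subobjects of $E'$, which stabilises by induction. For descending chains, use $\psi-\epsilon$ and strict quotients in the same way.
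\end{proof}

In the rest of this section, we call $E\in\Qc(c)$ semistable if $\Phi E$ is $Z^l$-semistable.

\begin{lem}\label{lem:hom}
If $f\colon M\to N$ is a nonzero map between semistable objects of $\Qc(c)$, then $\phi(M)\preceq\phi(N)$.
\end{lem}

\begin{proof}
The cone of $f$ is filtered by objects $U[1]\in\Qc(c+1)$, $G\in\Qc((c,c+1))$ and $V\in\Qc(c)$. Let $I$ be the cone of $U\to M$, and $J$ the fiber of $N\to V$. By the octahedral axiom, $f$ factors as $M\to I\to J\to N$, and the cone of $I\to J$ is $G$. Now $I$ has phases $\geq c$ and $J$ has phases $\leq c$, so the triangle $I\to J\to G$ shows that both lie in $\Qc(c)$. They are nonzero since $f\neq0$. As $\overline Z_t(J)=\overline Z_t(I)+\overline Z_t(G)$, we get $\phi(M)\preceq\phi(I)\preceq\phi(J)\preceq\phi(N)$.
\end{proof}

\begin{thm}\label{thm:HN}
The $Z^l$-semistable objects and their phases form a polynomial stability condition in the sense of \cite{Ba09}, with central charge $t^nZ_t$.
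\end{thm}

\begin{proof}
The factor $t^n$ only clears denominators. Since $\Qc$ is a slicing and Lemma \ref{lem:hom} holds, it remains to find an HN filtration of each nonzero $E\in\Qc(c)$. By Lemma \ref{lem:chain}, if $E$ is not semistable, it has a semistable strict subobject of larger phase and a semistable strict quotient of smaller phase.

We claim that $E$ has a semistable strict subobject $M$ such that every semistable object of $\Qc(c)$ with a nonzero map to $E$ has phase $\preceq\phi(M)$. If $E$ is semistable, this is Lemma \ref{lem:hom}. Otherwise, take a semistable strict quotient $N=E/E_1$ with $\phi(N)\prec\phi(E)$. By the descending chain condition we may assume the claim for $E_1$. The resulting $M$ satisfies $\phi(M)\succeq\phi(E_1)\succ\phi(N)$, so it works for $E$ too.

Thus $\phi(M)$ is the largest phase of a strict subobject of $E$. Choose $M$ maximal among the strict subobjects of this phase. Then $M$ is semistable, and all nonzero strict subobjects of $E/M$ have smaller phase. We repeat with $E/M$, and the ascending chain condition ends the process.
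\end{proof}

We write $\Bc^l$ for the heart generated by the $Z^l$-semistable objects of phase $0\prec\phi\preceq1$.

\section{Bridgeland stability along the volume section}\label{sec:Bri}

We now construct stability conditions with central charge $\overline Z_t$. Put $\zeta=e^{i\theta}$.

\subsection{Powers of an elliptic curve}\label{ss:Y}
Let $\Sigma$ be an elliptic curve and $Y=\Sigma^\nu$. Let $h_j$ be the class of a fiber of the $j$-th projection, and let $R\subset H^*(Y,\CC)$ be the algebra generated by the $h_j$. Note that $h_j^2=0$. For $b\in R$ put $Z_b=-\int_Yb\,\ch(-)$, and let $\delta_sb$ be obtained by multiplying the degree $k$ part of $b$ by $s^k$. We consider stability conditions on $Y$ for which all the $Z_b$ have finite norm. Let $\Uc$ be the set of $\gamma\in R$ with constant term $1$ such that $Z_\gamma$ is the central charge of one of them. The following results are known.
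\begin{itemize}
\item[(Y1)] For any such stability condition, all skyscraper sheaves are stable of the same phase \cite{FLZ}. For $\gamma\in\Uc$ there is exactly one, $\sigma_\gamma$, with central charge $Z_\gamma$ and with this phase equal to $1$ \cite{LMPSZ}. See \cite[Theorem 5.1]{Li}. We write $\|b\|_\gamma=\|Z_b\|_{\sigma_\gamma}$.
\item[(Y2)] $\prod_j(1-iah_j)\in\Uc$ for all rational $a>0$ \cite{Liu,LMPSZ}. See \cite[Theorem 5.2]{Li}.
\item[(Y3)] If $G$ is $\sigma_\gamma$-semistable, then $\phi^-(G\otimes\OO(h_j))\geq\phi(G)$ \cite[Lemmas 2.2, 2.3]{Li}.
\item[(Y4)] Let $\gamma\in\Uc$, and let $[m]$ be multiplication by $m\geq1$ on $Y$. Then $\delta_{m^2}\gamma\in\Uc$. The functor $[m]_*$ takes $\sigma_{\delta_{m^2}\gamma}$-semistable objects to $\sigma_\gamma$-semistable objects, and $[m]^*$ does the reverse \cite[Lemma 5.3 and its proof]{Li}. In particular $\|\delta_{m^2}b\|_{\delta_{m^2}\gamma}\leq\|b\|_\gamma$.
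\item[(Y5)] Let $\nu=\sum\nu_i$, and let $q\colon Y\to(\PP^1)^\nu\to\prod\PP^{\nu_i}$ be the quotient by $\prod(\ZZ/2)^{\nu_i}\rtimes S_{\nu_i}$. If $\gamma\in\Uc$ is invariant, so is $\sigma_\gamma$ by (Y1). It then descends: the objects $G$ with $q^*G$ semistable form a stability condition on $\prod\PP^{\nu_i}$ with central charge $-\int\gamma\,\ch(-)$. See \cite[Lemma 6.1, Proposition 6.2]{Li} and \cite[Propositions 3.2, 3.4]{GRRZ}, whose hypotheses hold by (Y3).
\end{itemize}
By (B1) and (Y1), $\Uc$ is open, and for $\gamma'$ near $\gamma$ the deformation given by (B1) is $\sigma_{\gamma'}$. Also by (Y1), tensoring by $L^{-1}$ takes $\sigma_\gamma$ to $\sigma_{\gamma\,\ch(L)}$ for any line bundle $L$ with $c_1(L)\in R$.

\subsection{Deforming along a half-plane}
The quadratic form in the next proof is modelled on the one used by Liu \cite{Liu} for products with a curve.

\begin{lem}\label{lem:half}
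Let $\sigma=(Z,\Pc)$ have the support property on a lattice $\Lambda$. Let $U\colon\Lambda\to\CC$ be additive, with $\Im(U(G)/Z(G))\geq0$ for all semistable $G$. If $\Im\tau>0$, then $Z-\tau U$ is the central charge of a stability condition $\sigma'$ with the support property on $\Lambda$, and $\|U\|_{\sigma'}\leq1/\Im\tau$.
\end{lem}

\begin{proof}
Choose a Euclidean norm on $\Lambda_\RR$ with $|v|\leq|Z(v)|$ on semistable classes. For $0<\epsilon\leq\Im\tau/|\tau|^2$, the quadratic form
\[
 Q(v)=\Im\big(U(v)\overline{Z(v)}\big)+\epsilon\big(|Z(v)|^2-|v|^2\big)
\]
is nonnegative on semistable classes. For $0\leq s\leq1$ and $v\in\ker(Z-s\tau U)$,
\[
 Q(v)=(-s\Im\tau+\epsilon s^2|\tau|^2)|U(v)|^2-\epsilon|v|^2\leq-\epsilon|v|^2.
\]
By \cite[Theorem 1.2]{Ba19}, a path of central charges whose kernels are negative definite for $Q$ lifts to a path of stability conditions, and $Q$ stays nonnegative on semistable classes. Let $\sigma'$ be the endpoint, which does not depend on $\epsilon$. Letting $\epsilon\to0$ gives $\Im(U\overline Z)\geq0$ on $\sigma'$-semistable classes. On these classes $\Im\tau\,|U|^2\leq\Im\big(U\,\overline{(Z-\tau U)}\big)\leq|U|\,|Z-\tau U|$.
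\end{proof}

\begin{lem}\label{lem:Bayer}
Let $\gamma\in\Uc$.
\begin{itemize}
\item[(a)] $\Im(Z_{\gamma h_j}(G)/Z_\gamma(G))\geq0$ for all $\sigma_\gamma$-semistable $G$.
\item[(b)] If $\Im\tau>0$, then $\gamma'=\gamma(1-\tau h_j)\in\Uc$ and $\|\gamma'h_j\|_{\gamma'}\leq1/\Im\tau$.
\item[(c)] If all $\Im w_j>0$, then $g=\prod_j(1-w_jh_j)\in\Uc$ and $\|gh_j\|_g\leq1/\Im w_j$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\gamma_m=\delta_{m^2}\gamma$. By (Y4), $G_m=[m]^*G$ is $\sigma_{\gamma_m}$-semistable, say of phase $\phi$, and $\|\gamma_mh_j\|_{\gamma_m}=O(m^{-2})$. By (B1) and (Y3), the phases of $G_m\otimes\OO(h_j)$ lie in $[\phi,\phi+\frac12]$ for $m\gg0$. Hence
\[
 \frac{Z_{\gamma_m}(G_m\otimes\OO(h_j))}{Z_{\gamma_m}(G_m)}=1+\frac1{m^2}\frac{Z_{\gamma h_j}(G)}{Z_\gamma(G)}
\]
has nonnegative imaginary part, which proves (a). Part (b) follows from (a) and Lemma \ref{lem:half}, since $\gamma'h_j=\gamma h_j$. For (c), start from (Y2) with $a$ small and apply (b) once for each index, with the index $j$ last. Then let $a\to0$.
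\end{proof}

\subsection{The leading part of the central charge}
By \eqref{eq:hyp} there is a rational $\beta>0$ with $(n-1)\beta<K\sin^2\theta$ and $\ell+\beta H$ ample. Let $H_2$ be a small positive rational multiple of $\ell+\beta H$, so that $H_1=H-H_2$ and $\ell+\beta H_1$ are ample on $S$. By \S\ref{ss:fib}, $H_3=A+\beta H_1$ is ample on $X$. The span of $H_1,H_2$ contains $H$ and $\ell$.

Suitable multiples of $H_1$ and $H_2$ define finite maps $S\to\PP^{n-1}$, and a multiple of $H_3$ embeds $X$ in some $\PP^{\nu_3}$. Together they give a closed embedding
\[
 \iota\colon X\hookrightarrow\bP=\PP^{n-1}\times\PP^{n-1}\times\PP^{\nu_3}.
\]
Let $q\colon Y\to\bP$ be as in (Y5), with the factors of $Y$ indexed by $I_1\sqcup I_2\sqcup I_3$, and regard $H^*(\bP,\CC)$ as a subring of $R$. Then $H_i=\iota^*\wt H_i$ for classes $\wt H_i=\sum_{j\in I_i}\rho_jh_j$ on $\bP$, with all $\rho_j>0$. Put $\wt A=\wt H_3-\beta\wt H_1$ and $I=I_1\cup I_2$.

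\begin{prop}\label{prop:key}
There are classes $\gamma_k\in H^{2k}(\bP,\RR)$ such that $\gamma(z)=\sum_kz^k\gamma_k$ satisfies
\[
 \iota^*\gamma(z)=e^{-zH}(1-zA/K)\qquad\text{and}\qquad\gamma(\zeta)\in\Uc.
\]
\end{prop}

\begin{proof}
Choose $r\in(0,1)$ so small that $\kappa=(n-1)\beta/((1-r)\sin\theta)$ is less than $K\sin\theta$. For $\epsilon>0$ and $w=(w_j)_{j\in I}$ with $\Im w_j\geq(1-r)\rho_j\sin\theta$, put
\[
 g(w)=e^{-\epsilon\zeta\wt H_3}\prod_{j\in I}(1-w_jh_j),\qquad f(w)=g(w)\,(1-\zeta\wt A/K).
\]
Below, a bound is called uniform if it is independent of $\epsilon$ and $w$.

\emph{Step 1: $f=f(w)$ lies in $\Uc$, and $\|g\|_f$ and $\|g\wt A\|_f$ are uniformly bounded.} By Lemma \ref{lem:Bayer}, $g=g(w)$ lies in $\Uc$, and every $\sigma_g$-semistable $G$ satisfies
\[
 \Im\frac{Z_{g\wt A}(G)}{Z_g(G)}\geq-\beta\sum_{j\in I_1}\frac{\rho_j}{\Im w_j}\geq-\kappa .
\]
Apply Lemma \ref{lem:half} with $U=Z_{g\wt A}+i\kappa Z_g$ and $\tau=(K/\zeta+i\kappa)^{-1}$. Here $\Im\tau>0$ because $\kappa<K\sin\theta$. We have $Z_g-\tau U=(\tau K/\zeta)Z_f$, so $f\in\Uc$ after a rescaling by the $\CC$-action. The lemma bounds the norm of $U$ uniformly. Both $Z_g$ and $Z_{g\wt A}$ are fixed linear combinations of $U$ and $Z_f$.

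\emph{Step 2: if $\Im w_j=\rho_j\sin\theta$ for all $j\in I$, then $\|g(w)\,b\prod_{j\in J}h_j\|_{f(w)}$ is uniformly bounded for $b\in\{1,\wt A\}$ and $J\subseteq I$.} Let $e_j$ be the $j$-th coordinate vector and $r_j=r\rho_j\sin\theta$. Since $f(w)=f(w-ir_je_j)(1-ir_jh_j)$, Step 1 and Lemma \ref{lem:Bayer}(b) give $\|f(w)h_j\|_{f(w)}\leq1/r_j$. Put $w'=w+(r_j/5)e_j$. Then $\|f(w')-f(w)\|_{f(w)}\leq1/5$, so $\|\cdot\|_{f(w)}\leq2\|\cdot\|_{f(w')}$ by (B1). Also $(r_j/5)\,g(w)h_j=g(w)-g(w')$. For any $b'\in R$ we therefore have
\[
 \|g(w)b'h_j\|_{f(w)}\leq\frac5{r_j}\Big(\|g(w)b'\|_{f(w)}+2\|g(w')b'\|_{f(w')}\Big).
\]
As $w'$ has the same imaginary part as $w$, the claim follows from Step 1 by induction on $|J|$.

\emph{Step 3: removing $\epsilon$.} Take $w_j=\zeta\rho_j$, so that $g=e^{-\zeta(\wt H_1+\wt H_2+\epsilon\wt H_3)}$. On $X$, the relation $A^2=\ell A$ allows us to write
\[
 (e^{\epsilon zH_3}-1)(1-zA/K)=a_0(zH_1,zH_2)+zA\,a_1(zH_1,zH_2).
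\]
Here $a_0,a_1$ are real polynomials of degree at most $n$ with coefficients $O(\epsilon)$, and $a_0(0,0)=0$. Put
\[
 \gamma(z)=e^{-z(\wt H_1+\wt H_2+\epsilon\wt H_3)}\Big(1-z\wt A/K+a_0(z\wt H_1,z\wt H_2)+z\wt A\,a_1(z\wt H_1,z\wt H_2)\Big).
\]
This has the required restriction to $X$. By Step 2, $\|\gamma(\zeta)-f\|_f=O(\epsilon)$. So $\gamma(\zeta)\in\Uc$ for small $\epsilon$, by (B1).
\end{proof}

\subsection{Restriction to $X$}\label{ss:restrict}
By Lemma \ref{lem:charge}, we can lift $T_z$ to a class
\[
 \Gamma_z=\gamma(z)+\textstyle\sum z^jb\in H^*(\bP,\CC).
\]
The sum is finite, each $b$ is real and homogeneous of degree greater than $\max(j,0)$, and $j=0$ whenever $b$ has degree one. Let $z=t\zeta$ and $m=\lfloor\sqrt t\rfloor$. Then $\delta_{m^{-2}}\Gamma_z\to\gamma(\zeta)$ as $t\to\infty$. By (B1) and (Y4), $\Gamma_z\in\Uc$ for $t\gg0$, and
\begin{equation}\label{eq:uniform}
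 \|b\|_{\Gamma_z}=O(t^{-k})\qquad\text{for each }b\in R\text{ of degree }k.
\end{equation}
By (Y5), $\sigma_{\Gamma_z}$ descends to $(\PP^1)^\nu$ and to $\bP$.

For a line bundle $L$ on $\bP$, \eqref{eq:uniform} gives $\|\Gamma_z(\ch(L)-1)\|_{\Gamma_z}=O(1/t)$. So tensoring by $L$ changes phases by $O(1/t)$, and multiplies the central charge of a semistable object by $1+O(1/t)$, uniformly in the object. The sheaf $\iota_*\OO_X$ has a finite resolution by sums of line bundles that begins with $\OO_\bP$. Hence (B3) applies for $t\gg0$. We obtain a continuous path of stability conditions $\sigma'_t$ on $X$, with central charges
\[
 Z'_t(E)=-\int_\bP\Gamma_z\,\ch(\iota_*E)=-\int_XT_z\,\td(N_{X/\bP})^{-1}\ch(E).
\]
It remains to remove the Todd class.

\begin{lem}\label{lem:tensor}
For every vector bundle $V$ on $X$, we have $\|Z'_t(-\otimes V)-\rk(V)Z'_t\|_{\sigma'_t}\to0$.
\end{lem}

\begin{proof}
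Take any $t_i\to\infty$ and $\sigma'_{t_i}$-semistable objects $E_i$, and put $\lambda_i(V)=Z'_{t_i}(E_i\otimes V)/Z'_{t_i}(E_i)$. We must show that $\lambda_i(V)\to\rk V$. This holds for the powers of an ample line bundle $\OO(1)$ restricted from $\bP$.

Truncate a left resolution of $V$ by sums of these powers after $n$ steps. Since $\mathrm{Ext}^{n+1}$ vanishes on sheaves, $V$ is a direct summand of the resulting complex, which lies in degrees $\leq0$. Hence $\phi^-(E_i\otimes V)\geq\phi(E_i)-o(1)$. Dualising such a complex for $V^\vee$ gives $\phi^+(E_i\otimes V)\leq\phi(E_i)+o(1)$. So $\arg\lambda_i(V)\to0$ for every nonzero bundle $V$.

Let $V(m)$ be globally generated, and let $j>n$. General sections embed $\OO(-m)^{\oplus(j\rk V-n)}$ in $V^{\oplus j}$ with locally free quotient. Since $\Re\lambda_i$ is eventually positive on this quotient, $\liminf\Re\lambda_i(V)\geq\rk V-n/j$. As $j$ is arbitrary, $\liminf\Re\lambda_i(V)\geq\rk V$ for every bundle $V$. Applying this to the kernel of a surjection $\OO(-m)^{\oplus a}\to V$ gives $\limsup\Re\lambda_i(V)\leq\rk V$.
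\end{proof}

\begin{thm}\label{thm:exist}
For $t\gg0$ there is a stability condition $\overline\sigma_t$ on $X$ with central charge $\overline Z_t$ and the support property on $K_{\mathrm{num}}(X)$. Its distance from $\sigma'_t$ tends to $0$.
\end{thm}

\begin{proof}
Let $V$ run over finitely many bundles that span $K_{\mathrm{num}}(X)$. The functions $Z'_t(-\otimes V)$ span the dual of $K_{\mathrm{num}}(X)_\CC$, because $T_z\td(N_{X/\bP})^{-1}$ is an invertible algebraic class. By Lemma \ref{lem:tensor} they have finite norm for $t\gg0$, which is the support property for $\sigma'_t$.

Choose $\xi\in K_0(X)_{\mathbb{Q}}$ with $\ch(\xi)=\td(N_{X/\bP})$. Then $\overline Z_t=Z'_t(-\otimes\xi)$ and $\xi$ has rank one. So $\|\overline Z_t-Z'_t\|_{\sigma'_t}\to0$ by Lemma \ref{lem:tensor}, and (B1) applies.
\end{proof}

We define $\sigma_t$ by transporting $\overline\sigma_t$ along $\Phi$, multiplying the central charge by $K/z$, and lowering all phases by $1-\psi$. By Lemma \ref{lem:charge}, its central charge is $Z_t$.

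\section{Asymptotics of Harder-Narasimhan phases}\label{sec:asymp}

\begin{lem}\label{lem:linear}
Let $L$ be an exterior product of line bundles on a translate of a coordinate subvariety $\Sigma^k\subseteq Y$. Then $L$ is $\sigma_{\Gamma_z}$-stable, and its phase tends to $c_k$.
\end{lem}

\begin{proof}
We can obtain $L$ from a skyscraper sheaf by Fourier-Mukai transforms in $k$ of the factors and a twist by a line bundle. These functors preserve the span of the $Z_b$, so (Y1) shows that $L$ is stable for every point of $\Uc$. In particular $Z_{\gamma(\zeta)}(\OO_{\Sigma^k})$ is nonzero. It is a real multiple of $\zeta^k$, and it is the limit of $t^{-k}Z_{\Gamma_z}(L)$. So the phase of $L$ tends to $c_k$ modulo $\ZZ$.

For $k=0$ the phase is $1$. For $k>0$ there are nonzero maps $L\to L'$ and $L''\to L[1]$, where $L'$ and $L''$ are sheaves of the same kind of dimension $k-1$. By induction, the limit points of the phase of $L$ lie in $[c_{k-1}-1,c_{k-1}]$. This interval meets $c_k+\ZZ$ only in $c_k$.
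\end{proof}

The next lemma is a substitute for the open heart property of Abramovich and Polishchuk \cite{AP}. We write $G^\vee=R\mathcal{H}om(G,\OO)$.

\begin{lem}\label{lem:semicont}
Let $(Z,\Pc)$ be a stability condition on a smooth projective variety $V$, and let $G$ be a nonzero sheaf on $V$. Let $\mathcal G$ be a sheaf on $V\times\PP^1$, flat over $\PP^1$, whose fibers $G_s$ for $s\in\CC^*$ are pull-backs of $G$ by elements of $\mathrm{Aut}^0(V)$. Then $\phi^-(G)\geq\phi^-(G_0)$ and $\phi^+(G^\vee)\leq\phi^+(G_0^\vee)$.
\end{lem}

\begin{proof}
Take $c<\phi^-(G_0)$ such that no HN phase of $G$ lies in $c+\ZZ$. Let $\mathcal H^j$ denote cohomology for the heart $\Pc((c,c+1])$, and put
\[
 v(M)=\sum_{j\geq1}\Im\big(e^{-i\pi c}Z(\mathcal H^jM)\big)\geq0.
\]
By the long exact sequence, $v$ is subadditive in triangles. We have $v(G_0)=0$, and $v(G_s)=v(G)$ for $s\in\CC^*$ by (B2).

Let $M_m$ be the derived push-forward of $\mathcal G\otimes\OO_{\PP^1}(m)$ to $V$. The triangles $M_{m-1}\to M_m\to G_0$ give $v(M_m)\leq v(M_0)$ for $m\geq0$. For distinct $s_1,\dots,s_m\in\CC^*$, the triangle $M_0\to M_m\to\bigoplus G_{s_i}$ then gives $m\,v(G)\leq v(M_0)+v(M_0[1])$. Hence $v(G)=0$, which means $\phi^-(G)>c$.

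For the second inequality, take a general $c>\phi^+(G_0^\vee)$ and repeat the argument with the function $\sum_{j\leq0}\Im\big(e^{-i\pi c}Z(\mathcal H^j(M^\vee))\big)$.
\end{proof}

\begin{thm}\label{thm:limit}
For every $0\neq E\in D^b(X)$, the phases $\phi^\pm_t(E)$ for $\sigma'_t$ and for $\overline\sigma_t$ tend to $c^\pm(E)$. The convergence is uniform on bounded families of pure 1-dimensional sheaves. An object that is $\sigma_t$-(semi)stable for all $t\gg0$ is $Z^l$-(semi)stable.
\end{thm}

\begin{proof}
Let $G$ be a sheaf of dimension $k$ on $(\PP^1)^\nu$, presented as a quotient of a free graded module over the Cox ring. A Gr\"obner degeneration of the relations to a monomial submodule, extended flatly over $\PP^1$, gives a family as in Lemma \ref{lem:semicont}. Its special fiber $G_0$ is filtered by line bundles on torus-invariant subvarieties of dimension at most $k$. The pull-back of $G_0$ to $Y$ is therefore filtered by sheaves $L$ as in Lemma \ref{lem:linear}. If $L$ has dimension $k'$, then $L^\vee[\nu-k']$ is a sheaf of the same kind. Since $c_k$ decreases and $c_k+k$ increases with $k$, the two lemmas give
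\begin{equation}\label{eq:bounds}
 \liminf\phi^-_t(G)\geq c_k,\qquad\limsup\phi^+_t(G^\vee[\nu])\leq c_k+k.
\end{equation}
In a bounded family, finitely many $G_0$ suffice. Indeed, a Gr\"obner basis at a generic point of the parameter space specialises over an open set, and we use noetherian induction. So \eqref{eq:bounds} is uniform in bounded families.

The $\sigma'_t$-phases of $E$ are those of the pull-back of $\iota_*E$ along the finite flat map $(\PP^1)^\nu\to\bP$. By Grothendieck duality, a sheaf $G$ of dimension $k$ on $X$ thus satisfies $\liminf\phi^-_t(G)\geq c_k$ and $\limsup\phi_t^+(\DD G)\leq c_k+k$. Now $E$ is an iterated extension of the objects $H^j(E)[-j]$, and also of the objects $\DD(H^j(\DD E))[j]$. Using \eqref{eq:dual}, we get
\[
 \liminf\phi^-_t(E)\geq c^-(E),\qquad\limsup\phi^+_t(E)\leq c^+(E).
\]
So all phases of an object of $\Qc(c)$ tend to $c$. For general $E$ and $t\gg0$, the HN filtration therefore refines the filtration given by $\Qc$, and $\phi^\pm_t(E)\to c^\pm(E)$. The duals $\DD E[-1]$ of a bounded family of pure 1-dimensional sheaves form another such family, which gives the uniformity. By Theorem \ref{thm:exist}, the same statements hold for $\overline\sigma_t$.

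Finally, let $E$ be $\overline\sigma_t$-(semi)stable for $t\gg0$. Then $E\in\Qc(c)$ for some $c$. Any triangle $M\to E\to N$ of nonzero objects of $\Qc(c)$ is, for $t\gg0$, a short exact sequence in the heart of $\overline\sigma_t$ with phases $(c-\frac12,c+\frac12]$. Hence $\phi(M)\prec(\preceq)\,\phi(E)$.
\end{proof}

\section{Transforms of 1-dimensional sheaves and line bundles}\label{sec:onedim}

\begin{lem}\label{lem:small}
For each $C>0$ there is $t_0$ with the following property. If $t\geq t_0$ and $G$ is $\sigma'_t$-stable of phase in $(0,1)$ with $|Z'_t(G)|\leq Ct$, then $G$ is a pure 1-dimensional sheaf.
\end{lem}

\begin{proof}
Put $C_1=C(1+2/\sin\theta)$. Let $G'$ be $\sigma'_t$-semistable with $|Z'_t(G')|\leq C_1t$. By \eqref{eq:uniform}, $\int_\bP b\,\ch(\iota_*G')=O(t^{1-k})$ for $b$ of degree $k$. Chern characters lie in a lattice, so these numbers vanish for $k\geq2$ once $t\geq t_0$, for a suitable $t_0$. By the form of $\Gamma_z$, there are then real numbers $d(G')$ and $s(G')$ such that
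\begin{equation}\label{eq:linear}
 Z'_{t'}(G')=t'\zeta\,d(G')-s(G')\qquad\text{for all }t'.
\end{equation}
For $G$ itself we have $0<d(G)\leq C/\sin\theta$ and $|s(G)|\leq(C+d(G))t$. So $|Z'_{t'}(G)|\leq C_1t'$ for all $t'\geq t$.

We claim that $G$ is stable for all $t'\geq t$. If not, it is strictly semistable at a first value $t_1>t$. Its stable factors at $t_1$ satisfy \eqref{eq:linear}. Their pairs $(d,s)$ are positive multiples of that of $G$, because $\zeta$ and $1$ are independent over $\RR$. So these factors stay stable, and of equal phases, for $t'$ near $t_1$. Then $G$ is not stable just before $t_1$, a contradiction.

The phase of $G$ stays in $(0,1)$ and tends to $c_1$, so $G\in\Qc(c_1)$ by Theorem \ref{thm:limit}. By \eqref{eq:pos} and \eqref{eq:generic}, $|Z'_{t'}(G)|$ has order $(t')^{\dim G}$, so $\dim G=1$. Now apply Lemma \ref{lem:sheaves}(a).
\end{proof}

\begin{thm}\label{thm:onedim}
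Given a bounded family of $\mu$-(semi)stable 1-dimensional sheaves $E$, all the transforms $\Phi E$ are $\sigma_t$-(semi)stable for $t\gg0$.
\end{thm}

\begin{proof}
Suppose $E$ is not $\overline\sigma_t$-stable (resp.\ not $\overline\sigma_t$-semistable). Then there is a triangle $M\to E\to N$ of nonzero objects with phases in $[\phi^-_t(E),\phi^+_t(E)]$, such that $\arg\overline Z_t(M)\geq\arg\overline Z_t(N)$ (resp.\ $>$). By Theorems \ref{thm:exist} and \ref{thm:limit}, the $\sigma'_t$-stable factors of $M$ and $N$ have phases $c_1+o(1)$, uniformly in $E$. Their central charges add up to $Z'_t(E)=O(t)$, so each of them is $O(t)$.

For $t\gg0$, Lemma \ref{lem:small} shows that $M$ and $N$ are pure 1-dimensional sheaves. So $M$ is a saturated subsheaf of $E$, and $\mu(M)\geq\mu(E)$ (resp.\ $>$) by \eqref{eq:expand}. This contradicts the hypothesis on $E$.
\end{proof}

\begin{cor}\label{cor:geom}
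For $t\gg0$, all skyscraper sheaves are $\sigma_t$-stable of phase $1$.
\end{cor}

\begin{proof}
We have $\OO_x=\Phi(\whPhi\OO_x)[1]$. The sheaves $\whPhi\OO_x$ are torsion-free of rank one on integral curves, so they are $\mu$-stable, and they form a bounded family. Theorem \ref{thm:onedim} gives the stability of $\OO_x$. Its phase tends uniformly to $c_1+1-(1-\psi)=1$, and $Z_t(\OO_x)=-1$.
\end{proof}

\begin{prop}\label{prop:line}
If $E$ is a deep sheaf of rank one on $X$, for instance a line bundle, then $\Phi E$ is $\sigma_t$-stable for $t\gg0$.
\end{prop}

\begin{proof}
Suppose not. Along a sequence $t\to\infty$ there are triangles $M_t\to E\to N_t$ of nonzero objects, all of whose $\sigma'_t$-phases tend to $c_n$. By \eqref{eq:uniform}, after passing to a subsequence, the functions
\[
 f_t(w)=-|Z'_t(M_t)|^{-1}\int_\bP\Gamma_{tw}\,\ch(\iota_*M_t)
\]
converge to a polynomial $f(w)$, and $f(\zeta)=e^{i\pi c_n}=-(-\zeta)^n$.

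Let $w$ lie in a small disc around $\zeta$. Then $\gamma(w)\in\Uc$, so \S\ref{ss:restrict} and the computation of limit phases in Theorem \ref{thm:limit} apply with $w$ in place of $\zeta$. By \eqref{eq:uniform} and (B1), the resulting stability conditions on $X$ are within distance $1/10$ of $\sigma'_t$. Since $E$ is deep, its phases for them tend to $c(w)=1-n(1-\arg(w)/\pi)$, which is a phase of $-(-w)^n$. The phases of $N_t[-1]$ are smaller than $c(w)$. So those of $M_t$ lie between $c(w)-\frac12$ and $c(w)+o(1)$.

Thus the holomorphic function $-f(w)/(-w)^n$ has nonpositive imaginary part near $\zeta$, and equals $1$ at $\zeta$. By the open mapping theorem, $f(w)=-(-w)^n$. Comparing coefficients of $w^n$ gives $t^nD_n\rk(M_t)/|Z'_t(M_t)|\to1$. Hence $\rk M_t\geq1$ for large $t$ in the sequence. The same argument with the inequalities reversed gives $\rk N_t\geq1$, which contradicts $\rk E=1$.
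\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rem}[The surface case]\label{rem:surface}
Take $n=2$, $\theta=\pi/2$ and $H=f$, so that $\ell\equiv ef$. The polarisation $u(\Theta+mf)+vf$ of \cite{LLM} is $\omega_t$ with $t=v+(m-e/2)u$ and $K=ut=\alpha+m-e$. By Corollary \ref{cor:geom} and \cite[Lemma 6.20]{MS}, $\sigma_t$ is the usual stability condition $(Z_\omega,\Bc_\omega)$.

An object $F$ of the limit heart of \cite{LLM} lies in $\Bc_\omega$ for $t\gg0$. Let $F'\to F\to N$ be the triangle that splits off its last $Z^l$-HN factor. Then $\phi_t^-(N)\geq\min(\phi_t^-(F),\phi_t^-(F')+1)$, and Theorem \ref{thm:limit} gives $\phi_t^-(N)\geq\phi_t^-(F)>0$ for $t\gg0$. Dually, the first factor has phase $\preceq1$. So $F$ lies in our $\Bc^l$. Nested hearts of bounded t-structures are equal, so the two notions of $Z^l$-stability agree. Part (2) of \cite[Theorem 1.1]{LLM} is the case $E^+=E^{**}$ of Theorem \ref{thm:main}(4), where the condition on $T$ reads $\mu(E)>0$.
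\end{rem}

\begin{rem}[The bound on $K$]\label{rem:sharp}
Suppose $\ell$ is not nef, and let $C_0\subset S$ be an integral curve with $\ell\cdot C_0<0$. Then $g_2$ and $g_3$ vanish on $C_0$, so the cusps of the fibers over $C_0$ form a curve $C\cong C_0$ disjoint from $\Theta$. We have $D_1\cdot C=(KH+\ell)\cdot C_0/K$, which is negative for small $K$.

For a smooth point $x\in C$ there are nonzero maps $\OO_C\to\OO_x$ and $\OO_x\to\OO_C[1]$. Suppose $\Phi\OO_C$ and $\Phi\OO_x$ are both semistable for some Bridgeland or polynomial stability condition with central charge $Z_t$. These maps then force
\[
 0\geq\Im\big(Z_t(\Phi\OO_C)/Z_t(\Phi\OO_x)\big)=-t\sin\theta\;D_1\cdot C.
\]
So if $KH+\ell$ is not nef, no stability condition with this central charge makes the transforms of all points and all stable 1-dimensional sheaves semistable. In this sense, the whole range $K>0$ is available exactly when $\ell$ is nef.
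\end{rem}

\end{document}
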